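\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ct}{\mathsf{C}_{\theta}}
\newcommand{\Cw}{\mathsf{C}_{\omega}}
\newcommand{\Cone}{\mathsf{C}_{1}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}

\title{A Short Proof that EM is Adaptively Optimal\\
for Unbalanced Symmetric Gaussian Mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ samples from
$\frac{1+\rho_*}{2}N(\theta_*,I_d)+\frac{1-\rho_*}{2}N(-\theta_*,I_d)$, with
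$\rho_*$ known and $\|\theta_*\|$ bounded. Weinberger and Bresler proved that EM
estimates $\theta_*$ at the rate
$\tilde O\big(\min\{\rho_*^{-1}\sqrt{d/n},\|\theta_*\|^{-1}\sqrt{d/n},(d/n)^{1/4}\}\big)$.
We give a short, self-contained proof of their theorem. The subtraction formula
for $\tanh$ shows that the population EM map $f$ satisfies
\[
\|f(\theta)-\theta_*\|\le\sqrt{1-\rho_*^2}\;
e^{(\|\theta-\theta_*\|^2-\|\theta_*\|^2)/2}\,\|\theta-\theta_*\|
\]
for every $\theta$ and every $d$. The error of the empirical iteration then obeys
one scalar recursion, which covers all signal strengths and both
initializations. The number of iterations from $\theta_0=0$ improves to
$O(\log n/(\rho_*^2+\|\theta_*\|^2))$. For nearly equal weights the theorem
concerns the randomly initialized balanced iteration. We prove this part directly
as well, without appealing to the analysis of Wu and Zhou.
\end{abstract}

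\section{Introduction}

The expectation-maximization (EM) algorithm \cite{DLR} is a standard way to fit
latent variable models, and the symmetric two-component Gaussian mixture (2-GM) is
the main test case for its theory. Local guarantees for well-separated components
were given in \cite{BWY}. Sharp guarantees with no separation were obtained by Wu
and Zhou \cite{WZ} for equal weights, and by Weinberger and Bresler \cite{WB} for
known unequal weights.

The proof in \cite{WB} is long. It compares the EM maps of models with different
weights, and so transfers the results of \cite{WZ} to the unbalanced case. In this
paper we compute the error of one population step exactly. The formula makes the
comparison unnecessary, and the main theorem of \cite{WB} follows from it in a few
pages. The only outside results we use are the textbook facts in
Appendix~\ref{app:useful}.

\subsection{EM for two-component Gaussian mixture}

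We observe $n$ independent copies $X_1,\dots,X_n$ of
\begin{equation}\label{eq:model}
X=S\theta_*+Z,\qquad \P[S=\pm1]=\tfrac{1\pm\rho_*}{2},\qquad Z\sim N(0,I_d),
\end{equation}
where $S$ and $Z$ are independent. The weight parameter $\rho_*$ is known. Changing
the sign of $\theta_*$ if necessary, we take $\rho_*\in[0,1)$. We write
$\eta:=\|\theta_*\|$. The error is measured by $\|\theta-\theta_*\|$ or, when the
sign is not to be recovered, by
$\ell_0(\theta,\theta_*):=\min_\pm\|\theta\pm\theta_*\|$.

\paragraph{Balanced GM.}
For $\rho_*=0$, the population iteration converges to $\pm\theta_*$ from every
point not orthogonal to $\theta_*$ \cite{XHM16,DTZ}. Wu and Zhou \cite{WZ} treated
the empirical iteration from a random start, for $n\gtrsim d\log^3d$. They obtained
$\ell_0\lesssim(d\log^3n/n)^{1/4}$ in general, and
$\ell_0\lesssim\eta^{-1}\sqrt{d\log n/n}$ when $\eta\gtrsim(d\log^3n/n)^{1/4}$.

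\paragraph{Unbalanced GM and preview of results.}
For $\rho_*>0$ the EM map is no longer odd, and it can have a spurious attracting
fixed point \cite{XHM18,WB}. Nevertheless, \cite{WB} shows that for
$\rho_*\gtrsim(d\log n/n)^{1/4}$, EM started at zero attains the local minimax rate
up to logarithmic factors. Our explanation is that the population map moves every
point of the open ball of radius $\sqrt{\rho_*^2+\eta^2}$ around $\theta_*$ closer
to $\theta_*$. The origin lies inside this ball, with a margin of $\rho_*^2$ in
squared distance. The condition on $\rho_*$ says that this margin exceeds the
sampling noise.

\subsection{Main result}

\paragraph{Assumptions.}
Throughout, $\eta\le\Ct$ for a constant $\Ct\ge1$, and $n\ge3$. We put
\[
\omega:=\sqrt{\Cw\frac{d\log n}{n}},
\]
where $\Cw\ge2$ is a large constant fixed in Lemma~\ref{lem:conc}. We assume
$\omega\le\frac12$, that is, $n\gtrsim d\log n$. All constants depend on $\Ct$ only.

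\paragraph{EM iteration.}
Let $\beta_\rho:=\tanh^{-1}\rho$, and let $\E_n$ denote the sample average. The
empirical and population EM maps with weight parameter $\rho$ are
\[
f_n(\theta,\rho):=\E_n\big[X\tanh(\ip{\theta}{X}+\beta_\rho)\big],\qquad
f(\theta,\rho):=\E\big[X\tanh(\ip{\theta}{X}+\beta_\rho)\big].
\]
The iteration $\theta_{t+1}=f_n(\theta_t,\rho)$ is called \emph{unbalanced} if
$\rho=\rho_*$ and \emph{balanced} if $\rho=0$. In both cases the data follow
\eqref{eq:model}.

\paragraph{Statement of results.}
The following theorem contains the main result of \cite{WB}, namely Theorem~2
there, whose detailed form is Theorem~10 together with Proposition~11.

\begin{thm}\label{thm:main}
There are constants $\Cone$ and $C$ such that the following hold.
\begin{enumerate}
\item Let $\rho_*\ge\Cone\sqrt\omega$ and $\lambda:=\sqrt{\rho_*^2+\eta^2}$. With
probability at least $1-n^{-d}$, the unbalanced iteration satisfies
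\[
\|\theta_t-\theta_*\|\le\frac{C\omega}{\max\{\rho_*,\eta\}}
\quad\text{for all}\quad
t\ge\sT:=\begin{cases}
\dfrac{C}{\lambda^2}\log_+\dfrac{\lambda\eta}{2\omega}, & \text{if }\theta_0=0,\\[2ex]
\dfrac{C}{\lambda^2}\log_+\dfrac{\lambda}{2\rho_*}, & \text{if }\theta_0=\frac1{\rho_*}\E_n[X].
\end{cases}
\]
\item Let $\rho_*$ be arbitrary. Start the balanced iteration at
$\theta_0=\sqrt\omega\,\hat u$, where $\hat u$ is uniform on the unit sphere and
independent of the data. With probability at least $1-2/n$:
\begin{enumerate}
\item $\ell_0(\theta_t,\theta_*)\le C(d\log^2n/n)^{1/4}$ for all $t\ge C\sqrt{n/d}$.
\item If $\eta\ge\Cone\sqrt\omega$, then $\ell_0(\theta_t,\theta_*)\le C\omega/\eta$
for all $t\ge C\eta^{-2}\log n$.
\item If also $\rho_*\ge\omega/\eta$, then $\|s_t\theta_t-\theta_*\|\le C\omega/\eta$
for the same $t$, where $s_t:=\sgn\ip{\theta_t}{\E_n[X]}$.
\end{enumerate}
\end{enumerate}
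\end{thm}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\theta_0$ & & $\eta\le\omega/\rho_*$ & $\omega/\rho_*\le\eta\le\rho_*$ & $\rho_*\le\eta$\\
\hline\hline
$0$ & \cite{WB} & $1$ & $\frac1{\rho_*^2}\log\frac{\rho_*}{\omega}$
 & $\frac1{\rho_*\eta}+\frac1{\eta^2}\log\frac1{\rho_*\omega}$\\
 & Theorem~\ref{thm:main} & $0$ & $\frac1{\rho_*^2}\log\frac{\rho_*\eta}{\omega}$
 & $\frac1{\eta^2}\log\frac{\eta^2}{\omega}$\\
\hline
$\frac1{\rho_*}\E_n[X]$ & \cite{WB} & $1$ & $1$ & $\frac1{\eta^2}\log\frac1{\rho_*\omega}$\\
 & Theorem~\ref{thm:main} & $0$ & $0$ & $\frac1{\eta^2}\log\frac{\eta}{\rho_*}$\\
\hline
\end{tabular}
\caption{Upper bounds on $\sT$, up to constants.}
\label{tab:T}
\end{table}

\paragraph{Interpretation of results.}
Part~1 gives the error rate of \cite{WB}, and does not need their assumption that
$\rho_*$ is bounded away from $1$. Table~\ref{tab:T} compares the iteration counts
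with the detailed bounds of \cite[Theorems 6 and 10]{WB}.\footnote{Two logarithms in
those statements are printed with inverted arguments; we read them as positive. The
summary table in \cite[Theorem 2]{WB} omits the logarithms, but they cannot be
deleted. Take $d=1$, $\theta_*=\frac12$ and $\rho_*\le\frac12$. The derivative of
$f$ is bounded below on bounded sets, so by \eqref{eq:dev} below
$|\theta_t-\theta_*|\ge c^t|\theta_0-\theta_*|-C\omega$. Order $\log n$ steps are
therefore needed from $\theta_0=0$ when $\rho_*=\frac12$. They are also needed from
$\E_n[X]/\rho_*$ when $\rho_*=n^{-1/8}$, since the initial error is then typically
of order $n^{-3/8}$.} Each of our bounds is at least as good, and the term
$1/(\rho_*\eta)$ is gone.

Part~2 is the half of the theorem meant for $\rho_*\lesssim\sqrt\omega$. In \cite{WB}
it is deduced from \cite{WZ}. However, 2(c) is stated in \cite{WB} for
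$\eta\gtrsim(d\log n/n)^{1/4}$, while the result of \cite{WZ} assumes
$\eta\gtrsim(d\log^3n/n)^{1/4}$. Our direct proof covers the whole stated range. We
do not revisit the other results of \cite{WB}, such as the minimax lower bounds and
the weight iteration.

\subsection{Discussion of proof ideas}

The argument of \cite{WB} has three layers. First, the maps for different weights
are ordered using the variation diminishing property of the Gaussian kernel. Second,
for $d=1$ the empirical iteration is enclosed between two envelopes, in three
regimes of $\eta$. Third, for $d>1$ the components along and orthogonal to
$\theta_*$ are followed separately, using derivative estimates up to third order.

We follow only the distance to $\theta_*$. Since $\theta_*$ is a fixed point of $f$,
the vector $f(\theta,\rho_*)-\theta_*$ is an integral of a difference of two
hyperbolic tangents. In
\begin{equation}\label{eq:tanh}
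\tanh a-\tanh b=\frac{\sinh(a-b)}{\cosh a\,\cosh b},
\end{equation}
the factor $\cosh b$ cancels against the mixture density, and $\cosh a\ge1$ can be
dropped. What remains is an explicit Gaussian integral. After sampling noise is
added, the normalized error $x_t=\|\theta_t-\theta_*\|/\lambda$ satisfies the
logistic inequality
\[
x_{t+1}\le x_t-c\lambda^2x_t(1-x_t)+3\omega ,
\]
and Part~1 follows.

For Part~2 the same inequality applies with $\lambda=\eta$, but now the origin is a
fixed point on the boundary of the ball. We need only show that a random start leaves
it in the direction of $\pm\theta_*$. Near the origin, two orbits that differ mainly
along $\theta_*$ separate geometrically. Hence very few starting points stay there
for long.

\subsection{Other known results}

The closest precursor of our population bound is due to Daskalakis, Tzamos and
Zampetakis \cite{DTZ}. For equal weights, they proved contraction towards $\theta_*$
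with a factor that depends on the iterate, by differentiating in the true parameter.
The exponent in our bound already appears in the proof of their Lemma~2, in an
estimate of the scalar $\E[1-\tanh(\theta Y)]$ for Gaussian $Y$. Rewriting mixture
expectations as standard Gaussian ones is also familiar; \cite{WB} uses it to check
consistency and to bound derivatives of $f$. We have not found the identity
\eqref{eq:identity} in the literature, nor any proof of Part~1 other than that
of \cite{WB}.

The remaining ingredients are adapted from earlier work. Deviation bounds that
shrink with $\|\theta\|$ come from \cite{WZ,Dwivedi}, and their unbalanced form from
\cite{WB}. We derive them from a covering bound for the Jacobian, as in \cite{MBM}.
Stein's identity was applied to the EM map in \cite{KB}, and the control of the
orthogonal component in Lemma~\ref{lem:confine} follows an idea of \cite{WZ}. The
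two-orbit argument in Lemma~\ref{lem:escape} is the ``thin band'' idea of Jin, Ge,
Netrapalli, Kakade and Jordan \cite{Jin}. It replaces the auxiliary sequence with
randomized labels used in \cite{WZ}. The sign correction in 2(c) is that of \cite{WB}.

\subsection{Notational conventions}

The symbol $\|\cdot\|$ is the Euclidean or the operator norm, $\mathbb B(r)$ is the
closed ball of radius $r$ around the origin, and $\log_+x:=\log\max\{x,1\}$. We
write $\hat\theta_*:=\theta_*/\eta$, and $\Pi$ for the orthogonal projection onto
$\theta_*^\perp$. Sans-serif constants keep their values, while $c,C>0$ may change
from line to line. We set
\[
\sR:=2+2\Ct,\qquad \sK:=24\sR^2 .
\]

\subsection{Organization}

Section~\ref{sec:detailed} states the intermediate results. Section~\ref{sec:pf1}
proves Part~1 of Theorem~\ref{thm:main}, and Section~\ref{sec:pf2} proves Part~2.
Appendix~\ref{app:conc} proves the concentration lemma.

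\section{Detailed results}\label{sec:detailed}

\subsection{Concentration of the empirical EM iteration}\label{sec:conc}

The Jacobian of $f_n(\cdot,\rho)$ is
$J_n(\theta,\rho):=\E_n[XX^\top\sech^2(\ip{\theta}{X}+\beta_\rho)]$. Its
expectation $J(\theta,\rho)$ is the Jacobian of $f(\cdot,\rho)$.

\begin{lem}\label{lem:conc}
If $\Cw$ is large enough, the following event $\cE$ has probability at least
$1-n^{-d}$:
\[
\|\E_n[X]-\rho_*\theta_*\|\le\frac\omega2,\qquad
\|J_n(\theta,\rho)-J(\theta,\rho)\|\le\omega
\quad\text{for all }\theta\in\mathbb B(\sR),\ \rho\in\{0,\rho_*\}.
\]
\end{lem}

We have $f_n(0,\rho)-f(0,\rho)=\rho\,(\E_n[X]-\rho_*\theta_*)$. Integrating the
Jacobian along the segment from $0$ to $\theta$ therefore gives, on $\cE$,
\begin{equation}\label{eq:dev}
\|f_n(\theta,\rho)-f(\theta,\rho)\|\le\omega(\rho+\|\theta\|)
\quad\text{for all }\theta\in\mathbb B(\sR),\ \rho\in\{0,\rho_*\}.
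\end{equation}

\subsection{The mean iteration for known weight}\label{sec:known}

The next lemma is all that Part~1 needs to know about the population map.

\begin{lem}[Population iteration]\label{lem:pop}
For $\rho\in\{0,\rho_*\}$ and every $\theta\in\R^d$,
\begin{equation}\label{eq:identity}
f(\theta,\rho)-\theta_*=\sqrt{1-\rho^2}\;e^{-\eta^2/2}\,
\E\left[Z\,\frac{\sinh\ip{\theta-\theta_*}{Z}}{\cosh(\ip{\theta}{Z}+\beta_\rho)}\right].
\end{equation}
Consequently, with $r:=\|\theta-\theta_*\|$,
\begin{equation}\label{eq:contract}
\|f(\theta,\rho)-\theta_*\|\le\sqrt{1-\rho^2}\;e^{(r^2-\eta^2)/2}\,r
\le e^{-(\rho^2+\eta^2-r^2)/2}\,r .
\end{equation}
\end{lem}

The identity also explains the ordering of iterations found in \cite{WB}, although
we do not use it. For $d=1$ and $\rho=\rho_*$, averaging over $\pm Z$ turns
\eqref{eq:identity} into
\[
f(\theta,\rho_*)-\theta_*=e^{-\eta^2/2}\,
\E\left[Z\sinh\big((\theta-\theta_*)Z\big)\,
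\frac{\cosh\theta Z}{\cosh^2\theta Z+\sinh^2\beta_{\rho_*}}\right].
\]
The integrand has the sign of $\theta-\theta_*$, and its magnitude decreases with
$\rho_*$. This is the monotonicity in the weight stated in \cite[Proposition 5]{WB}.

\begin{prop}[Empirical iteration]\label{prop:emp}
Assume $\cE$. Let $\rho\in\{0,\rho_*\}$, $\lambda:=\sqrt{\rho^2+\eta^2}$,
$\theta_{t+1}=f_n(\theta_t,\rho)$ and $r_t:=\|\theta_t-\theta_*\|$. If
\begin{equation}\label{eq:margin}
r_0^2\le\lambda^2-\sK\omega,
\end{equation}
then $r_t\le\max\{r_0,\sK\omega/\lambda\}$ for all $t$, and
\[
r_t\le\frac{\sK\omega}{\lambda}\qquad\text{for all}\quad
t\ge\frac{\sK}{\lambda^2}\log_+\frac{\lambda r_0}{2\omega}.
\]
\end{prop}

\subsection{The balanced iteration from a random start}\label{sec:bal}

Two more lemmas bring the balanced iteration to a point where \eqref{eq:margin}
holds. In both, $\theta_{t+1}=f_n(\theta_t,0)$ and $\theta_0=\sqrt\omega\,\hat u$.

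\begin{lem}[Confinement]\label{lem:confine}
Assume $\cE$. For every unit vector $\hat u$ and all $t\ge0$,
\[
\|\Pi\theta_t\|\le C\sqrt\omega\qquad\text{and}\qquad\|\theta_t\|\le C(\eta+\sqrt\omega).
\]
\end{lem}

\begin{lem}[Escape]\label{lem:escape}
There is a constant $\kappa\in(0,1)$ with the following property. Fix a sample in
$\cE$, and let $\eta\ge\Cone\sqrt\omega$ with $\Cone$ large enough. With probability
at least $1-1/n$ over $\hat u$, there is a time $\tau\le C\eta^{-2}\log n$ at which
$\kappa\eta<\|\theta_\tau\|\le\eta$.
\end{lem}

\section{Proofs for Section \ref{sec:known}}\label{sec:pf1}

\subsection{Population iteration}

\begin{proof}[Proof of Lemma~\ref{lem:pop}]
The function $x\mapsto x\tanh\ip{\theta}{x}$ is even, so $f(\theta,0)$ does not
depend on $\rho_*$. We may therefore assume $\rho=\rho_*$. Write $\beta=\beta_\rho$,
so that $\frac{1\pm\rho}2=\frac{e^{\pm\beta}}{2\cosh\beta}$ and
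$1/\cosh\beta=\sqrt{1-\rho^2}$. Let $\varphi$ be the density of $Z$. Then $X$ has
density
\begin{equation}\label{eq:density}
\sqrt{1-\rho^2}\;e^{-\eta^2/2}\cosh(\ip{\theta_*}{x}+\beta)\,\varphi(x),
\end{equation}
and $\E[S\mid X]=\tanh(\ip{\theta_*}{X}+\beta)$. Since $\theta_*=\E[SX]$,
\[
f(\theta,\rho)-\theta_*
=\E\Big[X\big(\tanh(\ip{\theta}{X}+\beta)-\tanh(\ip{\theta_*}{X}+\beta)\big)\Big].
\]
Apply \eqref{eq:tanh} and integrate against \eqref{eq:density}. The factor
$\cosh(\ip{\theta_*}{x}+\beta)$ cancels, and we obtain \eqref{eq:identity}.

For \eqref{eq:contract} we may assume $r>0$. Take a unit vector $v$. The variables
$V:=\ip{v}{Z}$ and $W:=\ip{\theta-\theta_*}{Z}/r$ are standard normal, so H\"older's
inequality gives $\E[|V||W|^{2k+1}]\le\E[W^{2k+2}]$ for all $k\ge0$. Using
$\cosh\ge1$ and summing the power series of $\sinh$,
\[
\E\left|\frac{V\sinh(rW)}{\cosh(\ip{\theta}{Z}+\beta)}\right|
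\le\E\big[|V|\sinh(r|W|)\big]\le\E[W\sinh(rW)]=re^{r^2/2}.
\]
The supremum over $v$ gives the first inequality in \eqref{eq:contract}. The second
follows from $1-\rho^2\le e^{-\rho^2}$.
\end{proof}

\subsection{Empirical iteration}

\begin{proof}[Proof of Proposition~\ref{prop:emp}]
Put
\[
x_t:=\frac{r_t}{\lambda},\qquad h:=\frac{\lambda^2}{\sR^2}\le1,\qquad
\epsilon:=\frac{12\omega}{h}=\frac{\sK\omega}{2\lambda^2}.
\]
Condition \eqref{eq:margin} reads $1-x_0^2\ge2\epsilon$. Hence $\epsilon\le\frac12$
and $x_0\le1-\epsilon$.

\emph{The recursion.} Suppose $x_t\le1$. Then $\|\theta_t\|\le2\lambda\le\sR$, so
the sampling error in \eqref{eq:dev} is at most $3\omega\lambda$. From
$e^{-z}\le1-\frac{z}{1+z}$ for $z\ge0$, and from $2+\lambda^2\le\sR^2$, we get
\[
e^{-\lambda^2(1-x_t^2)/2}\le1-\frac{\lambda^2(1-x_t^2)}{2+\lambda^2}\le1-h(1-x_t).
\]
Thus \eqref{eq:contract} gives
\[
x_{t+1}\le g(x_t),\qquad g(x):=x-hx(1-x)+3\omega .
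\]

\emph{Invariance.} For $x\in[\epsilon,1-\epsilon]$ we have $x(1-x)\ge\epsilon/2$.
Since $3\omega=h\epsilon/4$, it follows that
\begin{equation}\label{eq:logistic}
g(x)\le x-\tfrac h2\,x(1-x)\qquad\text{on }[\epsilon,1-\epsilon].
\end{equation}
Also $g$ is increasing on $[0,1]$, so $g(x)\le g(\epsilon)\le\epsilon$ on
$[0,\epsilon]$. By induction, $x_{t+1}\le\max\{x_t,\epsilon\}\le1-\epsilon$ for all
$t$. As $\lambda\epsilon\le\sK\omega/\lambda$, this proves the first claim.

\emph{Convergence time.} Suppose $x_t>\epsilon$. Then $x_0,\dots,x_t$ all lie in
$(\epsilon,1-\epsilon]$. By \eqref{eq:logistic}, the odds $y_s:=x_s/(1-x_s)$
satisfy, for $s<t$,
\[
y_{s+1}\le y_s\,\frac{1-\frac h2(1-x_s)}{1+\frac h2x_s}\le\frac{y_s}{1+h/2}\le e^{-h/3}y_s .
\]
Moreover $y_0=\frac{x_0^2}{x_0(1-x_0)}\le2x_0^2/\epsilon$. Therefore
$\epsilon<y_t\le2e^{-ht/3}x_0^2/\epsilon$, and so
\[
t<\frac6h\log\frac{\sqrt2\,x_0}{\epsilon}
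\le\frac{\sK}{\lambda^2}\log_+\frac{\lambda r_0}{2\omega}.
\]
At all other times $x_t\le\epsilon$, which proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Part 1]
Assume $\cE$ and take $\Cone^2\ge\sK+1$. If $\theta_0=0$, then
$r_0^2=\eta^2=\lambda^2-\rho_*^2$. If $\theta_0=\E_n[X]/\rho_*$, then
$r_0\le\omega/(2\rho_*)\le\sqrt\omega$. Since
$\lambda^2\ge\rho_*^2\ge(\sK+1)\omega$, condition \eqref{eq:margin} holds in both
cases. Now apply Proposition~\ref{prop:emp} with $\rho=\rho_*$, and use
$\lambda\ge\max\{\rho_*,\eta\}$.
\end{proof}

\section{Proofs for Section \ref{sec:bal}}\label{sec:pf2}

In this section $\rho=0$, and we omit it from the notation. The map $f_n$ is then
odd, and $f_n(0)=0$.

\begin{proof}[Proof of Lemma~\ref{lem:confine}]
We have $\|f(\theta)\|\le\sup_{\|v\|=1}\E|\ip{v}{X}|\le1+\eta\le\sR/2$. By
\eqref{eq:dev} and $\omega\le\frac12$, the iterates stay in $\mathbb B(\sR)$.
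Stein's identity, applied conditionally on $S$, gives
\[
f(\theta)=(1-q)\,\theta+m\,\theta_*,\qquad
q:=\E\tanh^2\ip{\theta}{X},\quad m:=\E[S\tanh\ip{\theta}{X}].
\]
Here $m=\E\tanh(\ip{\theta}{\theta_*}+\ip{\theta}{Z})$. Since $\tanh$ is
$1$-Lipschitz and $\E\tanh\ip{\theta}{Z}=0$, we get $|m|\le\eta\|\theta\|$. For a
unit vector $v$, the density of $\ip{v}{X}$ is at most $\frac12$, so
$\P[|\ip{v}{X}|\ge\frac12]\ge\frac12$. Hence
$q\ge\frac12\tanh^2(\|\theta\|/2)\ge c\|\theta\|^2$ on $\mathbb B(\sR)$.

Let $(b_t,\gamma)$ be either $(\|\Pi\theta_t\|,\omega)$ or
$(\|\theta_t\|,\omega+\eta^2)$. In both cases $b_t\le\|\theta_t\|$, and
\eqref{eq:dev} gives
\[
b_{t+1}\le(1-c\|\theta_t\|^2)\,b_t+\gamma\|\theta_t\|
\le b_t+\|\theta_t\|(\gamma-cb_t^2).
\]
So $b_t$ can increase only when $b_t\le\sqrt{\gamma/c}$, and then by at most
$\sR\gamma$. Since $b_0\le\sqrt\gamma$ and $\gamma\le C$, we conclude that
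$b_t\le C\sqrt\gamma$ for all $t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:escape}]
We have $J(\theta)=I+\theta_*\theta_*^\top-\E[XX^\top\tanh^2\ip{\theta}{X}]$, and
the last term has norm at most
$\sup_{\|v\|=1}\E[\ip{v}{X}^2\ip{\theta}{X}^2]\le C\|\theta\|^2$. Choose
$\kappa\le\sR^{-2}$ small and then $\Cone\ge1/\kappa$ large, so that
\[
\|J_n(\theta)-I-\theta_*\theta_*^\top\|\le\omega+C\kappa^2\eta^2\le\eta^2/9
\qquad\text{on }B:=\mathbb B(\kappa\eta).
\]
Then for $\theta,\theta'\in B$ and $z:=\theta-\theta'$,
\begin{equation}\label{eq:linear}
\|f_n(\theta)-f_n(\theta')-(I+\theta_*\theta_*^\top)z\|\le\tfrac19\eta^2\|z\|.
\end{equation}
Taking $\theta'=0$ shows that $\|f_n(\theta)\|\le(1+2\eta^2)\kappa\eta\le\eta$ on $B$.
Since $\theta_0\in B$, it remains only to bound the time of the first exit from $B$.

\emph{Two orbits separate.} Let
$\psi(z):=|\ip{z}{\hat\theta_*}|-\frac12\|\Pi z\|$, which is $\frac32$-Lipschitz.
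Suppose $z$ in \eqref{eq:linear} has $\psi(z)\ge0$, and put
$a:=|\ip{z}{\hat\theta_*}|$. Then $\|z\|\le3a$ and $a\ge\psi(z)$, so
\[
\psi\big(f_n(\theta)-f_n(\theta')\big)
\ge\psi(z)+\eta^2a-\tfrac32\cdot\tfrac19\eta^2\cdot3a
\ge\big(1+\tfrac{\eta^2}2\big)\psi(z).
\]
Because $\eta\le\Ct$ and $\omega\ge1/n$, there is an integer
$N\le C\eta^{-2}\log n$ with $(1+\eta^2/2)^N\ge2\eta n^2/\sqrt\omega$. Call a unit
vector $u$ \emph{stuck} if the orbit of $\sqrt\omega\,u$ lies in $B$ at the times
$0,\dots,N$. The orbit of $0$ also lies in $B$, and $\psi\le2\eta$ on $B-B$.
Therefore all stuck $u,u'$ satisfy
\begin{equation}\label{eq:stuck}
\psi(u)\le n^{-2},\qquad\psi(u-u')\le n^{-2}.
\end{equation}

\emph{Few starting points are stuck.} If $d=1$, then $\psi(u)=1$ and no $u$ is
stuck. If $d\ge2$, write $\hat u=\hat\theta_*\sin\phi+v\cos\phi$, where
$v\perp\theta_*$ is a unit vector and $|\phi|\le\frac\pi2$. The angle $\phi$ is
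independent of $v$. Its density is proportional to $\cos^{d-2}\phi$ and is at most
$\sqrt d$, because $\cos^{d-2}\phi\ge\frac12$ for $|\phi|\le1/\sqrt d$.

Fix $v$. If $|\phi|\ge\frac\pi4$, then $\psi(\hat u)\ge\frac13$, so $\hat u$ is not
stuck. On $[-\frac\pi4,\frac\pi4]$ we have
$|\cos\phi-\cos\phi'|\le|\sin\phi-\sin\phi'|$. Hence two stuck vectors $u,u'$ with
angles $\phi,\phi'$ satisfy
\[
\psi(u-u')\ge\tfrac12|\sin\phi-\sin\phi'|\ge\tfrac13|\phi-\phi'| .
\]
By \eqref{eq:stuck}, the stuck angles lie in an interval of length $3n^{-2}$. Its
probability is at most $3\sqrt d/n^2\le1/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Part 2]
Assume $\cE$. When $\eta\ge\Cone\sqrt\omega$, assume also the event of
Lemma~\ref{lem:escape}. Together these fail with probability at most $2/n$. We take
$\Cone$ large in terms of $\kappa$, $\sK$ and the constant of Lemma~\ref{lem:confine}.

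(b) Choose $\sigma\in\{\pm1\}$ so that $a:=\ip{\sigma\theta_\tau}{\hat\theta_*}\ge0$.
By Lemma~\ref{lem:confine}, $b:=\|\Pi\theta_\tau\|\le\kappa\eta/4$. By
Lemma~\ref{lem:escape}, $\kappa\eta-b\le a\le\eta$. Hence
\[
\|\sigma\theta_\tau-\theta_*\|\le\eta-a+b\le(1-\kappa/2)\eta,
\qquad\text{and so}\qquad
\|\sigma\theta_\tau-\theta_*\|^2\le\eta^2-\sK\omega .
\]
Since $f_n$ is odd, $(\sigma\theta_t)_{t\ge\tau}$ is an orbit of $f_n$.
Proposition~\ref{prop:emp} with $\rho=0$ shows that
$\|\sigma\theta_t-\theta_*\|\le\sK\omega/\eta$ for all
$t\ge\tau+\sK\eta^{-2}\log_+(\eta^2/\omega)$. This time is at most
$C\eta^{-2}\log n$.

(c) For these $t$, both $\sigma\theta_t$ and $\E_n[X]/\rho_*$ are within $\eta/2$ of
$\theta_*$. Each makes an angle of at most $\pi/6$ with $\theta_*$, so their inner
product is positive. Thus $s_t=\sigma$.

(a) Let $\eta_0:=\Cone\sqrt\omega\,(\log n)^{1/4}$, which is of order
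$(d\log^2n/n)^{1/4}$. If $\eta\le\eta_0$, Lemma~\ref{lem:confine} gives
$\ell_0(\theta_t,\theta_*)\le\|\theta_t\|+\eta\le C\eta_0$ for all $t$. If
$\eta>\eta_0$, apply (b), and note that $\omega/\eta\le\eta_0$ and
$\eta^{-2}\log n\le\sqrt{n/d}$.
\end{proof}

\appendix

\section{Proof of the concentration lemma of Section \ref{sec:conc}}\label{app:conc}

Let $\mathcal N$ be a $\frac14$-net of the unit sphere with
$|\mathcal N|\le9^d$. Let $\mathcal M$ be an $n^{-2}$-net of $\mathbb B(\sR)$ with
$|\mathcal M|\le(3\sR n^2)^d$. Consider the variables
\[
\ip{v}{X}\quad\text{and}\quad\ip{v}{X}^2\sech^2(\ip{\theta}{X}+\beta_\rho),
\qquad v\in\mathcal N,\ \theta\in\mathcal M,\ \rho\in\{0,\rho_*\}.
\]
There are at most $n^{Cd}$ of them. Each is bounded in absolute value by
$1+2\Ct^2+2\ip{v}{Z}^2$, and so has sub-exponential norm at most $C$. By Bernstein's
inequality and a union bound, all their sample averages are within $\omega/4$ of
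their means, except with probability $2n^{(C-c\Cw)d}$. In that case
$\|\E_n[X]-\rho_*\theta_*\|\le\omega/2$, and $\|J_n-J\|\le\omega/2$ on $\mathcal M$.

Next, $\max_i\|X_i\|\le\Ct+2\sqrt n$ except with probability
$ne^{-n/2}\le n^{1-2\Cw d}$, where we used $n\ge4\Cw d\log n$. Since $\sech^2$ is
$1$-Lipschitz, the map $\theta\mapsto J_n(\theta,\rho)-J(\theta,\rho)$ is then
Lipschitz with constant $\E_n\|X\|^3+\E\|X\|^3\le Cn^{3/2}$. Passing from
$\mathcal M$ to $\mathbb B(\sR)$ therefore adds at most $Cn^{-1/2}$. For $\Cw$ large
enough, this is at most $\omega/2$, and the two failure probabilities sum to at most
$n^{-d}$. \qed

\section{Useful results}\label{app:useful}

\begin{itemize}
\item \emph{Stein's identity.} If $Z\sim N(0,I_d)$ and $g:\R^d\to\R$ is
continuously differentiable with bounded gradient, then $\E[Zg(Z)]=\E[\nabla g(Z)]$.

\item \emph{Nets} \cite[Sections 4.2 and 4.4]{Vershynin}. The ball and the sphere of
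radius $r$ in $\R^d$ have $\varepsilon$-nets of size at most $(1+2r/\varepsilon)^d$.
If $\mathcal N$ is a $\frac14$-net of the unit sphere, then
$\|x\|\le2\max_{v\in\mathcal N}|\ip{v}{x}|$ for vectors $x$, and
$\|A\|\le2\max_{v\in\mathcal N}|v^\top Av|$ for symmetric matrices $A$.

\item \emph{Bernstein's inequality} \cite[Section 2.8]{Vershynin}. If
$\E e^{|Y|/L}\le2$, then
$\P[|\E_n[Y]-\E[Y]|\ge s]\le2\exp(-c_0n\min\{s^2/L^2,s/L\})$ for all $s>0$, where
$c_0>0$ is an absolute constant.

\item \emph{Gaussian norm} \cite[Theorem 5.6]{BLM}. If $Z\sim N(0,I_d)$, then
$\P[\|Z\|\ge\sqrt d+s]\le e^{-s^2/2}$ for all $s>0$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BWY} S.~Balakrishnan, M.~J. Wainwright and B.~Yu.
Statistical guarantees for the EM algorithm: From population to sample-based
analysis. \emph{Ann. Statist.} 45(1):77--120, 2017.

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart.
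\emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{DTZ} C.~Daskalakis, C.~Tzamos and M.~Zampetakis.
Ten steps of EM suffice for mixtures of two Gaussians.
In \emph{COLT}, 2017. arXiv:1609.00368.

\bibitem{DLR} A.~P. Dempster, N.~M. Laird and D.~B. Rubin.
Maximum likelihood from incomplete data via the EM algorithm.
\emph{J. Roy. Statist. Soc. B} 39(1):1--38, 1977.

\bibitem{Dwivedi} R.~Dwivedi, N.~Ho, K.~Khamaru, M.~J. Wainwright, M.~I. Jordan and
B.~Yu. Singularity, misspecification and the convergence rate of EM.
\emph{Ann. Statist.} 48(6):3161--3182, 2020.

\bibitem{Jin} C.~Jin, R.~Ge, P.~Netrapalli, S.~M. Kakade and M.~I. Jordan.
How to escape saddle points efficiently. In \emph{ICML}, 2017. arXiv:1703.00887.

\bibitem{KB} J.~M. Klusowski and W.~D. Brinda.
Statistical guarantees for estimating the centers of a two-component Gaussian
mixture by EM. arXiv:1608.02280, 2016.

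\bibitem{MBM} S.~Mei, Y.~Bai and A.~Montanari.
The landscape of empirical risk for nonconvex losses.
\emph{Ann. Statist.} 46(6A):2747--2774, 2018.

\bibitem{Vershynin} R.~Vershynin.
\emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\bibitem{WB} N.~Weinberger and G.~Bresler.
The EM algorithm is adaptively-optimal for unbalanced symmetric Gaussian mixtures.
\emph{J. Mach. Learn. Res.} 23(103):1--79, 2022.
Statements and numbering are quoted from arXiv:2103.15653 (March 2021).

\bibitem{WZ} Y.~Wu and H.~H. Zhou.
Randomly initialized EM algorithm for two-component Gaussian mixture achieves near
optimality in $O(\sqrt n)$ iterations. arXiv:1908.10935, 2019.

\bibitem{XHM16} J.~Xu, D.~Hsu and A.~Maleki.
Global analysis of expectation maximization for mixtures of two Gaussians.
In \emph{NeurIPS}, 2016. arXiv:1608.07630.

\bibitem{XHM18} J.~Xu, D.~Hsu and A.~Maleki.
Benefits of over-parameterization with EM.
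In \emph{NeurIPS}, 2018. arXiv:1810.11344.

\end{thebibliography}

\end{document}
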